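\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{A short solution of the optimal prediction problem for positive
self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper returns to the problem of stopping a positive self-similar Markov
process with one-sided jumps near the time of its overall maximum or minimum.
Baurdoux, Kyprianou and Ott~\cite{BKO} showed that one should stop when the
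ratio of the process to its running extremum crosses a fixed level, and they
identified the level and the value function. We give a short proof of their
result. An elementary Laplace transform shows that the occupation measure of
the ratio is a difference of two terms, and the optimal level is the one at
which the first term contributes nothing to the cost. Optimality then follows
from the strong Markov property. For the minimum, the moment conditions
of~\cite{BKO} turn out to be unnecessary.
\end{abstract}

\section{Introduction}
Among the optimal prediction problems that have been solved for Brownian
motion, diffusions and L\'evy processes, cf.~\cite{GPS,Urusov,GHP,BvS}, several
ask for a stopping time close to the time of a global extremum. We consider
this question for a positive self-similar Markov process (pssMp). The answer is
due to Baurdoux, Kyprianou and Ott~\cite{BKO}, and our purpose is to prove it
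by simpler means.

Let us first fix the setting. A pssMp of index $\alpha>0$ is a
$[0,\infty)$-valued standard Markov process $X$, with filtration
$\mathbb{G}=\{\mathcal{G}_t:t\geq0\}$ and laws $\{P_x:x>0\}$, which is absorbed
at time $\zeta:=\inf\{t>0:X_t=0\}$ and is such that
$\{cX_{c^{-\alpha}t}:t\geq 0\}$ under $P_x$ has law $P_{cx}$ for all $c,x>0$.
Write $\overline X_t:=\sup_{u\leq t}X_u$ and $\underline X_t:=\inf_{u\leq t}X_u$.
As in~\cite{BKO}, we exclude processes that are monotone on $[0,\zeta)$ and work
with the classes
\begin{align*}
\mathcal{C}&:=\{X\text{ has no upward jumps and }\zeta<\infty\},\\
\hat{\mathcal{C}}&:=\{X\text{ has no downward jumps before $\zeta$, and either
drifts to $\infty$ or jumps to $0$}\}.
\end{align*}
The time of the maximum of $X\in\mathcal{C}$ and the time of the minimum of
$X\in\hat{\mathcal{C}}$ are
\[
\Theta:=\inf\{t\geq0:\overline X_t=\overline X_{\zeta-}\}
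\quad\text{and}\quad
\hat\Theta:=\inf\{t\geq0:\underline X_t=\underline X_{\zeta-}\}.
\]
The two prediction problems, posed over integrable $\mathbb{G}$-stopping times,
are
\begin{equation}\label{problems}
\inf_\tau E_x[|\Theta-\tau|-\Theta]
\qquad\text{and}\qquad
\inf_\tau E_x[|\hat\Theta-\tau|-\hat\Theta].
\end{equation}

Glover, Hulley and Peskir~\cite{GHP} solved the second problem for transient
diffusions, and Baurdoux and van Schaik~\cite{BvS} solved the analogue of the
first for L\'evy processes. For pssMps with jumps, the only solution we know of
is that of~\cite{BKO}. There, a change of time and a change of measure lead to a
stopping problem for a reflected L\'evy process. The cost of each threshold rule
is computed from the resolvent of that process killed at the
threshold~\cite{Pistorius}. Since the discount rate may be negative, this also
requires an exit identity from~\cite{AKP} and an analytic continuation. The
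threshold is then selected by smooth or continuous fit, and optimality is
verified with It\^o's formula, under an assumption that makes the scale function
continuously differentiable.

In this paper we dispense with all of these steps except the change of time,
which is applied to a single integral and never to a stopping time. We let the
process run for its whole lifetime and switch off the running cost beyond the
threshold. The expected total of this truncated cost is easy to compute. For the
right threshold it is nowhere positive and vanishes on the stopping region, and
these two properties give optimality at once. The argument occupies
Lemma~\ref{passage} and Sections~\ref{reduction} and~\ref{solution}. Its only
inputs from the literature are Lamperti's representation and the textbook
properties of the Laplace exponent and scale function recalled in
Section~\ref{prelim}.

Writing a value function as a potential is an established idea, going back to
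Salminen~\cite{Salminen} and Mordecki and Salminen~\cite{MS}; see
also~\cite{CCMS,EK}. Closest to our use of it is the work of Crocce and
Mordecki~\cite{Crocce,CM} on discounted problems for real-valued Markov processes
with one-sided jumps. Our occupation formula is an exponentially weighted
version of the known resolvent of a reflected L\'evy process,
cf.~\cite{Pistorius}, and we derive it directly. We also keep two short arguments
from~\cite{BKO}, both proved again below: the one showing that the threshold
equation has a unique root, and the one that determines the sign of the value
function.

\section{Preliminaries}\label{prelim}
\subsection{Killed L\'evy processes}\label{levy}
Under $\P$, let $\xi$ be a L\'evy process started at $0$ which has no upward
jumps and is not the negative of a subordinator. Let $\ee$ be an independent
exponential time of rate $q\geq0$. If $q=0$, we set $\ee=\infty$ and assume that
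$\xi$ drifts to $-\infty$. Define $\psi:\R\to(-\infty,\infty]$ by
\[
\E[\e^{\theta\xi_u};\,u<\ee]=\e^{u\psi(\theta)},\qquad u>0.
\]
The function $\psi$ is convex, and it is finite on $[0,\infty)$. It has exactly
one zero $\Phi$ in $(0,\infty)$, usually written $\Phi(q)$, and it is negative on
$(0,\Phi)$ and positive on $(\Phi,\infty)$; see Chapter~8 of~\cite{Kyprianou}.
Put $\overline\xi_u:=\sup_{r\leq u}\xi_r$ and $T_a:=\inf\{u\geq0:\xi_u>a\}$. The
next lemma is classical.

\begin{lem}\label{passage}
For $a\geq0$ and $\theta>\Phi$,
\[
\P[T_a<\ee]=\e^{-\Phi a}
\qquad\text{and}\qquad
\E\Big[\int_0^{T_a\wedge\ee}\e^{\theta\xi_u}\,\dd u\Big]
=\frac{\e^{(\theta-\Phi)a}-1}{\psi(\theta)}.
\]
\end{lem}

\begin{proof}
For $\theta\geq\Phi$ let $Z_u:=\e^{\theta\xi_u}1_{\{u<\ee\}}$. Given the past up
to time $u$, the mean of $Z_{u+r}$ is $Z_u\e^{r\psi(\theta)}$. Hence
$Z_u-\psi(\theta)\int_0^uZ_r\,\dd r$ is a martingale, and
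\[
\E[Z_{T_a\wedge n}]-1=\psi(\theta)\,\E\Big[\int_0^{T_a\wedge n}Z_u\,\dd u\Big].
\]
As there are no upward jumps, $Z\leq\e^{\theta a}$ up to time $T_a$, and
$\xi_{T_a}=a$ when $T_a<\infty$. Moreover $Z_n\to0$. So the left-hand side tends
to $\e^{\theta a}\P[T_a<\ee]-1$ as $n\to\infty$. The case $\theta=\Phi$ gives the
first identity, and the case $\theta>\Phi$ then gives the second.
\end{proof}

\subsection{Scale functions}\label{scale}
The scale function $W=W^{(q)}$ of $\xi$ vanishes on $(-\infty,0)$. Its
restriction to $[0,\infty)$ is continuous and is determined by
\begin{equation}\label{defW}
\int_0^\infty\e^{-\theta z}W(z)\,\dd z=\frac1{\psi(\theta)},\qquad\theta>\Phi.
\end{equation}
On $(0,\infty)$, the function $\e^{-\Phi z}W(z)$ is strictly positive,
non-decreasing and locally absolutely continuous; see Chapter~8
of~\cite{Kyprianou} or~\cite{KKR}. For $\beta<\Phi$ set
\[
w_\beta(z):=\e^{-\beta z}W(z)=\e^{(\Phi-\beta)z}\cdot\e^{-\Phi z}W(z).
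\]
Thus $w_\beta$ is continuous, strictly increasing and unbounded on $[0,\infty)$.
We write $w_\beta(\dd z)$ for the measure that gives mass $w_\beta(z)$ to
$[0,z]$. It has an atom of size $W(0)\geq0$ at the origin and density $w_\beta'$
on $(0,\infty)$.

\subsection{The Lamperti transformation}
Put $\varepsilon=1$ when predicting the maximum of $X\in\mathcal{C}$, and
$\varepsilon=-1$ when predicting the minimum of $X\in\hat{\mathcal{C}}$. By
Lamperti's theorem (\cite{Lamperti}, or Theorem~13.1 in~\cite{Kyprianou}), under
$P_x$ there is a pair $(\xi,\ee)$ as in Subsection~\ref{levy}, whose law $\P$
does not depend on $x$, such that
\begin{equation}\label{lamperti}
X_{I_u}=x\e^{\varepsilon\xi_u}\ \text{ for }0\leq u<\ee,
\qquad\zeta=I_\ee,
\qquad\text{where }I_u:=x^\alpha\int_0^u\e^{\varepsilon\alpha\xi_r}\,\dd r.
\end{equation}
From now on $\psi$, $\Phi$ and $W$ refer to this pair. When $\varepsilon=-1$ they
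are the objects that carry a hat in~\cite{BKO}.

\section{Reformulation of problems and main results}\label{results}
\subsection{Predicting the time of the maximum}
We begin with the usual passage to an adapted cost, cf.~\cite{Urusov,GHP}. Let
$X\in\mathcal{C}$. We have $\Theta>t$ exactly when $X$ exceeds $\overline X_t$ at
some time in $(t,\zeta)$. By the Markov property, \eqref{lamperti} and
Lemma~\ref{passage},
\begin{equation}\label{azema}
P_x[\Theta>t\,|\,\mathcal{G}_t]=(\overline X_t/X_t)^{-\Phi}1_{\{t<\zeta\}}.
\end{equation}
Put $F(r):=1-2r^{-\Phi}$. Since
$|\Theta-\tau|-\Theta=\int_0^\tau(1-2\cdot1_{\{\Theta>t\}})\,\dd t$, Fubini's
theorem gives, for every integrable stopping time $\tau$,
\begin{equation}\label{adapted}
E_x[|\Theta-\tau|-\Theta]
=E_x\Big[\int_0^{\tau\wedge\zeta}F(\overline X_t/X_t)\,\dd t\Big]
+E_x[(\tau-\zeta)^+].
\end{equation}
Replacing $\tau$ by $\tau\wedge\zeta$ removes the last term. The first problem
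in~\eqref{problems} is therefore the case $s=x$ of
\begin{equation}\label{maxproblem}
v(x,s):=\inf_\tau E_x\Big[\int_0^{\tau\wedge\zeta}
F\big((s\vee\overline X_t)/X_t\big)\,\dd t\Big],\qquad0<x\leq s.
\end{equation}

\begin{theorem}\label{maxthm}
Let $X\in\mathcal{C}$ satisfy $\psi(\alpha)<0$. The equation
\begin{equation}\label{maxeq}
\int_0^{\log(1/K)}(1-2\e^{-\Phi z})\,w_\alpha'(z)\,\dd z=W(0)
\end{equation}
has exactly one root $K^*$ in $(0,1)$, and $K^*<2^{-1/\Phi}$. The time
$\tau^*:=\inf\{t\geq0:X_t\leq K^*(s\vee\overline X_t)\}$ is integrable and is
optimal in~\eqref{maxproblem} among all $\mathbb{G}$-stopping times. Moreover,
\[
v(x,s)=-\int_{K^*s}^xr^{\alpha-1}\Big(1-2\Big(\frac rs\Big)^{\Phi}\Big)
W(\log(x/r))\,\dd r.
\]
\end{theorem}

\subsection{Predicting the time of the minimum}
For $X\in\hat{\mathcal{C}}$, the same reasoning gives~\eqref{azema}
and~\eqref{adapted} with $\hat\Theta$ in place of $\Theta$ and
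$X_t/\underline X_t$ in place of $\overline X_t/X_t$. So the second problem
in~\eqref{problems} is the case $i=x$ of
\begin{equation}\label{minproblem}
\hat v(x,i):=\inf_\tau E_x\Big[\int_0^{\tau\wedge\zeta}
F\big(X_t/(i\wedge\underline X_t)\big)\,\dd t\Big],\qquad0<i\leq x.
\end{equation}

\begin{theorem}\label{minthm}
Let $X\in\hat{\mathcal{C}}$. The equation
\begin{equation}\label{mineq}
\int_0^{\log K}(1-2\e^{-\Phi z})\,w_{-\alpha}'(z)\,\dd z=W(0)
\end{equation}
has exactly one root $\hat K^*$ in $(1,\infty)$, and $\hat K^*>2^{1/\Phi}$. The
time $\hat\tau^*:=\inf\{t\geq0:X_t\geq\hat K^*(i\wedge\underline X_t)\}$ is
integrable and is optimal in~\eqref{minproblem} among all $\mathbb{G}$-stopping
times. Moreover,
\[
\hat v(x,i)=-\int_x^{\hat K^*i}r^{\alpha-1}
\Big(1-2\Big(\frac ir\Big)^{\Phi}\Big)W(\log(r/x))\,\dd r.
\]
\end{theorem}

\begin{rem}
These are Theorems~3.3 and~3.7 of~\cite{BKO}, where $w_\beta$ is written
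$W_\beta^{(q-\phi(\beta))}$ with $\phi=\psi+q$. The second is stated there under
the further conditions that $\psi(-\alpha)<\infty$, and that $\psi(-\alpha)<0$
if $q>0$. Section~\ref{examples} treats a process for which
$\psi(-\alpha)=\infty$.
\end{rem}

The same computation tells us when the times being predicted have finite mean.

\begin{prop}\label{means}
For $X\in\mathcal{C}$, we have $E_x[\Theta]<\infty$ if and only if
$\psi(\alpha)<0$. For $X\in\hat{\mathcal{C}}$, we have $E_x[\hat\Theta]<\infty$
if and only if $\psi(\Phi-\alpha)<0$.
\end{prop}

This contains Theorems~3.5 and~3.8 of~\cite{BKO}. Indeed, $\psi(\alpha)<0$ means
$\alpha<\Phi$, which implies $\psi(\Phi-\alpha)<0$ and is equivalent to it when
$q=0$. The proposition is not used in the proofs of the two theorems. All three
results are deduced in Section~\ref{proofs}.

\section{Reduction to a one-dimensional occupation measure}\label{reduction}
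We treat the two problems together. For $t<\zeta$, let
\[
Y_t:=\log\frac{s\vee\overline X_t}{X_t}\quad\text{if }\varepsilon=1,
\qquad
Y_t:=\log\frac{X_t}{i\wedge\underline X_t}\quad\text{if }\varepsilon=-1.
\]
The pair $(X,Y)$, killed at $\zeta$, inherits the strong Markov property from
$X$. We write $E_{x,y}$ for expectation when it starts from $x>0$ and $y\geq0$.
Set $\beta:=\varepsilon\alpha$. By~\eqref{lamperti},
$Y_{I_u}=(y\vee\overline\xi_u)-\xi_u$ in both cases. The substitution $t=I_u$
shows that, for Borel sets $B\subseteq[0,\infty)$,
\begin{equation}\label{defU}
E_{x,y}\Big[\int_0^\zeta1_B(Y_t)\,\dd t\Big]=x^\alpha U_y(B),
\end{equation}
where
\[
U_y(B):=\E\Big[\int_0^\ee\e^{\beta\xi_u}
1_B\big((y\vee\overline\xi_u)-\xi_u\big)\,\dd u\Big].
\]
The Laplace transform of this measure is easy to find. We have
$\overline\xi_u\leq a$ if and only if $u\leq T_a$, and so
$\e^{-\lambda(y\vee\overline\xi_u)}
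=\int_y^\infty\lambda\e^{-\lambda a}1_{\{u\leq T_a\}}\,\dd a$ for $\lambda>0$.
By Tonelli's theorem,
\begin{equation}\label{laplace}
\int_{[0,\infty)}\e^{-\lambda z}\,U_y(\dd z)
=\int_y^\infty\lambda\e^{-\lambda a}\,
\E\Big[\int_0^{T_a\wedge\ee}\e^{(\lambda+\beta)\xi_u}\,\dd u\Big]\dd a.
\end{equation}

For the rest of this section and the next, we assume that
\[
\delta:=\Phi-\beta>0
\]
and write $w=w_\beta$. For the maximum this is the hypothesis $\psi(\alpha)<0$,
and for the minimum it always holds.

\begin{lem}\label{occupation}
For every $y\geq0$, we have on $[0,\infty)$
\[
U_y(\dd z)=\frac{\e^{-\delta y}}{\delta}\,w(\dd z)-w(z-y)\,\dd z.
\]
\end{lem}

\begin{proof}
Let $\lambda>\delta$, so that $\lambda+\beta>\Phi$. By Lemma~\ref{passage}, the
right-hand side of~\eqref{laplace} equals
\[
\int_y^\infty\frac{\lambda(\e^{-\delta a}-\e^{-\lambda a})}{\psi(\lambda+\beta)}\,\dd a
=\frac{\e^{-\delta y}}{\delta}\cdot\frac{\lambda}{\psi(\lambda+\beta)}
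-\frac{\e^{-\lambda y}}{\psi(\lambda+\beta)}.
\]
By~\eqref{defW}, the measures $w(\dd z)$ and $w(z-y)\,\dd z$ have Laplace
transforms $\lambda/\psi(\lambda+\beta)$ and $\e^{-\lambda y}/\psi(\lambda+\beta)$.
Thus the positive measures $U_y(\dd z)+w(z-y)\,\dd z$ and
$\delta^{-1}\e^{-\delta y}w(\dd z)$ have the same finite transform for all
$\lambda>\delta$, and hence are equal.
\end{proof}

\section{The optimal stopping problem}\label{solution}
\subsection{Formulation and choice of threshold}
Both~\eqref{maxproblem} and~\eqref{minproblem} ask us to minimise
\[
J(\tau):=E_{x,y}\Big[\int_0^{\tau\wedge\zeta}f(Y_t)\,\dd t\Big],
\qquad f(z):=1-2\e^{-\Phi z}.
\]
The function $f$ increases strictly from $-1$ to $1$ and vanishes at
$k_0:=\log(2)/\Phi$. We choose the threshold so that $f$, cut off there,
integrates to zero against the first term in Lemma~\ref{occupation}.

\begin{lem}\label{root}
The function $h(k):=\int_{[0,k]}f(z)\,w(\dd z)$ has exactly one zero $k^*$ in
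$(0,\infty)$, and $k^*>k_0$.
\end{lem}

\begin{proof}
Recall that $w$ is continuous, strictly increasing and unbounded on
$[0,\infty)$. Hence $h$ is negative on $(0,k_0]$, and on $[k_0,\infty)$ it
increases continuously and strictly to $\infty$.
\end{proof}

\subsection{Solution}
Define $\tau_k:=\inf\{0\leq t<\zeta:Y_t\geq k\}\wedge\zeta$ and
\[
V(y):=-\int_0^{k^*}f(z)\,w(z-y)\,\dd z,\qquad y\geq0.
\]
Only $z\geq y$ contributes to this integral, and therefore
\begin{equation}\label{signs}
V=0\ \text{ on }[k^*,\infty)
\qquad\text{and}\qquad
V\leq0\ \text{ on }[k_0,\infty).
\end{equation}

\begin{theorem}\label{key}
The time $\tau_{k^*}$ is integrable, and
$J(\tau)\geq J(\tau_{k^*})=x^\alpha V(y)$ for every $\mathbb{G}$-stopping
time $\tau$.
\end{theorem}

\begin{proof}
Let $g:=f1_{[0,k^*)}$, and note that $g\leq f$ because $k^*>k_0$.
By~\eqref{defU} and Lemma~\ref{occupation}, the total time that $Y$ spends in
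$[0,k^*)$ has finite mean. This time dominates both $\tau_{k^*}$ and
$\int_0^\zeta|g(Y_t)|\,\dd t$, so both are integrable. In particular, $J(\tau)$
is well defined in $(-\infty,\infty]$ for every $\tau$.

Since $\int g(z)\,w(\dd z)=h(k^*)=0$, the same two formulae give
\[
E_{x,y}\Big[\int_0^\zeta g(Y_t)\,\dd t\Big]=x^\alpha V(y)
\qquad\text{for all }x>0,\ y\geq0.
\]
Split the integral at a stopping time $\tau$ and apply the strong Markov
property to obtain
\begin{equation}\label{split}
x^\alpha V(y)=E_{x,y}\Big[\int_0^{\tau\wedge\zeta}g(Y_t)\,\dd t\Big]
+E_{x,y}\big[X_\tau^\alpha V(Y_\tau);\,\tau<\zeta\big].
\end{equation}
We use this identity three times. Note that $Y<k$ before $\tau_k$ and that, by
right-continuity, $Y_{\tau_k}\geq k$ on $\{\tau_k<\zeta\}$.
\begin{enumerate}
\item[(i)] Take $\tau=\tau_{k_0}$. The first term on the right is non-positive
because $g<0$ on $[0,k_0)$, and so is the second by~\eqref{signs}. Hence
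$V(y)\leq0$ for every $y\geq0$.
\item[(ii)] Take any $\tau$. As $g\leq f$ and $V\leq0$, we get
$x^\alpha V(y)\leq J(\tau)$.
\item[(iii)] Take $\tau=\tau_{k^*}$. The first term equals $J(\tau_{k^*})$
because $g=f$ on $[0,k^*)$, and the second vanishes by~\eqref{signs}. Hence
$x^\alpha V(y)=J(\tau_{k^*})$.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorems~\ref{maxthm} and~\ref{minthm}]
It only remains to express Lemma~\ref{root} and Theorem~\ref{key} in the original
variables. As $f(0)=-1$, we have
\[
h(k)=\int_0^kf(z)\,w'(z)\,\dd z-W(0).
\]
So Lemma~\ref{root} gives the assertions about~\eqref{maxeq} and~\eqref{mineq},
with $K^*=\e^{-k^*}$ when $\beta=\alpha$ and $\hat K^*=\e^{k^*}$ when
$\beta=-\alpha$. Before $\zeta$, the inequalities defining $\tau^*$ and
$\hat\tau^*$ read $Y_t\geq k^*$. If $\zeta<\infty$ they both hold at time
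$\zeta$, since $X_\zeta=\underline X_\zeta=0$. Thus each of these times is the
corresponding $\tau_{k^*}$, which is integrable and optimal by
Theorem~\ref{key}. The value is
\[
x^\alpha V(y)=-\int_y^{k^*}x^\alpha\e^{-\beta(z-y)}f(z)\,W(z-y)\,\dd z.
\]
For the maximum, $y=\log(s/x)$ and we substitute $z=\log(s/r)$. For the minimum,
$y=\log(x/i)$ and we substitute $z=\log(r/i)$. In both cases
$x^\alpha\e^{-\beta(z-y)}=r^\alpha$, and the formulae for $v$ and $\hat v$
follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{means}]
By~\eqref{azema}, the mean in question is
$E_{x,0}[\int_0^\zeta\e^{-\Phi Y_t}\,\dd t]$. Identities~\eqref{defU}
and~\eqref{laplace} do not require $\delta>0$, and they show that this equals
\[
x^\alpha\int_0^\infty\Phi\e^{-\Phi a}m(a)\,\dd a,
\qquad
m(a):=\E\Big[\int_0^{T_a\wedge\ee}\e^{(\Phi+\beta)\xi_u}\,\dd u\Big].
\]
If $\beta=\alpha$, Lemma~\ref{passage} gives
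$m(a)=(\e^{\alpha a}-1)/\psi(\Phi+\alpha)$. The mean is then finite exactly when
$\alpha<\Phi$, that is, when $\psi(\alpha)<0$. If $\beta=-\alpha$, fix $a>0$ and
cut the path of $\xi$ at $T_a,T_{2a},\dots$. The strong Markov property and
Lemma~\ref{passage} give
\[
\int_0^\infty\e^{u\psi(\Phi-\alpha)}\,\dd u
=\E\Big[\int_0^\ee\e^{(\Phi-\alpha)\xi_u}\,\dd u\Big]
=\sum_{n\geq0}\e^{-\Phi na}\e^{(\Phi-\alpha)na}m(a)
=\frac{m(a)}{1-\e^{-\alpha a}}.
\]
So $m$ is bounded if $\psi(\Phi-\alpha)<0$, and is infinite on $(0,\infty)$
otherwise.
\end{proof}

\section{Examples}\label{examples}
We close with a family of processes that is covered by Theorem~\ref{minthm} but
does not satisfy the moment condition of~\cite{BKO}.

\begin{cor}
Let $X$ be a strictly stable process of index $\alpha\in(1,2)$ with no downward
jumps, conditioned to stay positive. An optimal stopping time
in~\eqref{minproblem} is
\[
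\hat\tau^*=\inf\Big\{t\geq0:
\frac{X_t-(i\wedge\underline X_t)}{i\wedge\underline X_t}
\geq\frac{1+\sqrt{1+\alpha^2}}{\alpha}\Big\}.
\]
\end{cor}

\begin{proof}
It is known (\cite{CC}; see also Section~13.4 of~\cite{Kyprianou}) that $X$ is a
pssMp of index $\alpha$ which drifts to $\infty$, and that for some $c>0$
\[
\psi(\theta)=c\,(\theta-1)\frac{\Gamma(\theta+\alpha-1)}{\Gamma(\theta)},
\qquad\theta>1-\alpha,
\]
while $\psi(\theta)=\infty$ for $\theta\leq1-\alpha$. Thus $\Phi=1$, and the beta
integral shows that $W(z)=\e^z(1-\e^{-z})^{\alpha-1}/(c\,\Gamma(\alpha))$. Hence
$c\,\Gamma(\alpha)\,w_{-\alpha}(\log r)=r^2(r-1)^{\alpha-1}$. Integrating by
parts,
\begin{align*}
c\,\Gamma(\alpha)\,h(\log K)
&=\int_1^K\Big(1-\frac2r\Big)\,\dd\big(r^2(r-1)^{\alpha-1}\big)\\
&=(K-1)^{\alpha-1}\Big((K-1)^2-\frac2\alpha(K-1)-1\Big).
\end{align*}
The root in $(1,\infty)$ is given by $\hat K^*-1=(1+\sqrt{1+\alpha^2})/\alpha$.
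\end{proof}

\begin{rem}
The three-dimensional Bessel process has $\psi(\theta)=\theta(\theta-1)/2$, so the
computation above applies to it with $\alpha=2$ and $c=1/2$. It gives
$\hat K^*-1=(1+\sqrt5)/2$, which is the golden ratio rule of~\cite{GHP}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKP} F.~Avram, A.~E.~Kyprianou and M.~R.~Pistorius (2004). Exit problems
for spectrally negative L\'evy processes and applications to (Canadized) Russian
options. \emph{Ann. Appl. Probab.} \textbf{14}, 215--238.

\bibitem{BKO} E.~J.~Baurdoux, A.~E.~Kyprianou and C.~Ott (2016). Optimal
prediction for positive self-similar Markov processes. \emph{Electron. J.
Probab.} \textbf{21}, no.~48, 1--24. References in the text are to
arXiv:1409.2078.

\bibitem{BvS} E.~J.~Baurdoux and K.~van Schaik (2014). Predicting the time at
which a L\'evy process attains its ultimate supremum. \emph{Acta Appl. Math.}
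\textbf{134}, 21--44.

\bibitem{CC} M.~E.~Caballero and L.~Chaumont (2006). Conditioned stable L\'evy
processes and the Lamperti representation. \emph{J. Appl. Probab.} \textbf{43},
967--983.

\bibitem{CCMS} S.~Christensen, F.~Crocce, E.~Mordecki and P.~Salminen (2016). On
optimal stopping of multidimensional diffusions. arXiv:1611.00959.

\bibitem{Crocce} F.~Crocce (2014). Optimal stopping for strong Markov processes:
explicit solutions and verification theorems for diffusions, multidimensional
diffusions, and jump-processes. arXiv:1405.7539.

\bibitem{CM} F.~Crocce and E.~Mordecki (2024). Optimal stopping for Markov
processes with positive jumps. arXiv:2411.08796.

\bibitem{EK} M.~Egami and T.~Koike (2025). A potential-theoretic approach to
optimal stopping in a spectrally L\'evy model. arXiv:2506.10538.

\bibitem{GHP} K.~Glover, H.~Hulley and G.~Peskir (2013). Three-dimensional
Brownian motion and the golden ratio rule. \emph{Ann. Appl. Probab.} \textbf{23},
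895--922.

\bibitem{GPS} S.~E.~Graversen, G.~Peskir and A.~N.~Shiryaev (2001). Stopping
Brownian motion without anticipation as close as possible to its ultimate
maximum. \emph{Theory Probab. Appl.} \textbf{45}, 41--50.

\bibitem{KKR} A.~Kuznetsov, A.~E.~Kyprianou and V.~Rivero (2012). The theory of
scale functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters
II}, Lecture Notes in Math. \textbf{2061}, 97--186. Springer.

\bibitem{Kyprianou} A.~E.~Kyprianou (2014). \emph{Fluctuations of L\'evy
Processes with Applications}, 2nd ed. Springer.

\bibitem{Lamperti} J.~Lamperti (1972). Semi-stable Markov processes I.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{22}, 205--225.

\bibitem{MS} E.~Mordecki and P.~Salminen (2007). Optimal stopping of Hunt and
L\'evy processes. \emph{Stochastics} \textbf{79}, 233--251.

\bibitem{Pistorius} M.~R.~Pistorius (2004). On exit and ergodicity of the
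spectrally one-sided L\'evy process reflected at its infimum. \emph{J. Theoret.
Probab.} \textbf{17}, 183--220.

\bibitem{Salminen} P.~Salminen (1985). Optimal stopping of one-dimensional
diffusions. \emph{Math. Nachr.} \textbf{124}, 85--101.

\bibitem{Urusov} M.~A.~Urusov (2005). On a property of the moment at which
Brownian motion attains its maximum and some optimal stopping problems.
\emph{Theory Probab. Appl.} \textbf{49}, 169--176.

\end{thebibliography}
\end{document}
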